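# K3 resolutions of Kuznetsov components of singular cubic fourfolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsov showed that the Kuznetsov component of a cubic fourfold with one node has a crepant categorical resolution by a K3 surface. We prove that a singular cubic fourfold has such a resolution, by Fourier–Mukai functors, if and only if its singularities are of type ADE. In that case the resolution is a Verdier quotient by a configuration of spherical sheaves whose Dynkin diagram is that of the singularities, and the K3 surface is unique up to derived equivalence. In all other cases there is no resolution even by a noncommutative K3 surface.

## 1. Introduction

We work over $\mathbb C$. A *cubic fourfold* is a reduced cubic hypersurface $Y\subset\mathbb P^5$. Its Kuznetsov component is defined by
$$D^b(Y)=\langle \mathcal A_Y,\mathcal O,\mathcal O(1),\mathcal O(2)\rangle .$$
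Let $\mathrm{pr}:D^b(Y)\to\mathcal A_Y$ be the projection, which is left adjoint to the inclusion, and put $\mathcal A_Y^{\rm perf}=\mathcal A_Y\cap \mathrm{Perf}(Y)$. A *crepant categorical resolution* of $\mathcal A_Y$ by a smooth projective variety $X$ is a pair of functors
$$\rho_*:D^b(X)\to\mathcal A_Y,\qquad \rho^*:\mathcal A_Y^{\rm perf}\to D^b(X)$$
such that $\rho^*$ is both left and right adjoint to $\rho_*$ and the unit $\mathrm{id}\to\rho_*\rho^*$ is an isomorphism.

If $P=[1:0:\dots:0]$ is a singular point, the equation of $Y$ is
$$F=x_0\,q(x_1,\dots,x_5)+f(x_1,\dots,x_5).$$
The lines in $Y$ through $P$ are parametrized by $S=\{q=f=0\}\subset\mathbb P^4$.

### Known results

* Kuznetsov [K, Theorem 5.2] proved that $D^b(S)$ is a crepant categorical resolution of $\mathcal A_Y$. His setting is that $S$ and the quadric $\{q=0\}$ are smooth, so that $Y$ has a single node.
* Cattani et al. [C+] and Kuznetsov–Shinder [KS] showed that categorical resolutions of nodes are Verdier localizations, with one spherical generator of the kernel per node. For the one-nodal cubic, [C+] identifies this generator with the restricted spinor bundle.
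* Fietz [Fi] extended these results to one singular point of type $A_2$.
* Favero–Kelly [FK] and Liu [Liu] treat higher-dimensional analogues, with resolutions by smooth complete intersections.

The surface $S$ is smooth only when $Y$ has exactly one singular point, of type $A_1$ or $A_2$ (Lemma 2.1). I know of no earlier converse or uniqueness statement.

### New results

Let $\Delta$ be a simply laced Dynkin diagram, possibly disconnected. A *$\Delta$-configuration* on a K3 surface is a collection of spherical objects $E_i$, indexed by the vertices, such that for $i\neq j$ we have $\mathrm{RHom}(E_i,E_j)=\mathbb C[-1]$ if $i,j$ are adjacent and $0$ otherwise.

A *Fourier–Mukai embedding* of $\mathcal A_Y^{\rm perf}$ into $\mathcal C\subset D^b(X)$ is a functor $\mathrm{Perf}(Y)\to D^b(X)$, given by a kernel in $D^b(Y\times X)$, that restricts to a fully faithful functor $\mathcal A_Y^{\rm perf}\to\mathcal C$.

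**Theorem A.** *Let $Y$ be a singular cubic fourfold with only ADE singularities, and let $\Delta$ be the disjoint union of their Dynkin diagrams. Choose any singular point $P$, and let $\tilde S$ be the minimal resolution of $S$. Then $\tilde S$ is a K3 surface, and there is a crepant categorical resolution $\rho_*:D^b(\tilde S)\to\mathcal A_Y$ with $\rho^*$ a Fourier–Mukai embedding. It induces an equivalence*
$$D^b(\tilde S)/\langle E_i\rangle_{i\in\Delta}\ \simeq\ \mathcal A_Y$$
*for an explicit $\Delta$-configuration of sheaves $E_i$.*

This answers, for all ADE cubics, the question about the kernel raised at the end of [K, §5].

A *2-CY category* will mean an admissible subcategory $\mathcal C\subset D^b(X)$, with $X$ smooth and projective, whose Serre functor is $[2]$ at the level of Fourier–Mukai kernels. Examples are derived categories of twisted K3 surfaces and Kuznetsov components of smooth cubic fourfolds.

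**Theorem B.** *Let $Y$ be any singular cubic fourfold, with possibly non-isolated singularities. If $\mathcal A_Y^{\rm perf}$ has a Fourier–Mukai embedding into a 2-CY category, then $Y$ has only ADE singularities.*

**Theorem C.** *In the situation of Theorem A, suppose that $\mathcal A_Y^{\rm perf}$ has a Fourier–Mukai embedding into $D^b(S')$ for a projective K3 surface $S'$. Then $D^b(S')\simeq D^b(\tilde S)$.*

Theorems A and B determine exactly which singular cubics satisfy the conclusion of Kuznetsov's theorem. For example,
$$x_0x_1x_2+x_1^3+\dots+x_5^3=0$$
is a rational cubic with one singular point, yet it admits no embedding as in Theorem B. We make no claim about the rationality conjecture of [K] for smooth cubics.

**Sources of ideas.** Section 3 follows the strategy of [K] and uses Efimov's theorem as in [C+, KS, Fi]. Theorem B combines Mukai's form on moduli of objects (see [KM]) with Mumford's use of holomorphic forms as obstructions. It also uses the classical relation between lines on $Y$ and pairs of points of $S$ (see [Le]).

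**Conventions.** Functors are derived, except for restrictions of sheaves written $M|_S$. "Generated" means generated as a thick subcategory, and "localization" means Verdier localization. A composite of two localizations is a localization. Its kernel is generated by the first kernel together with any lifts of generators of the second.

## 2. The singularities of $Y$ and $S$

In this section $q$ and $f$ are nonzero and coprime. This holds at every singular point if $Y$ is irreducible and not a cone, in particular if $Y$ has ADE singularities.

Let $\sigma:\tilde Y\to Y$ be the blow-up of $P$ and $\pi:\tilde Y\to\mathbb P^4$ the projection. Let $H$ and $h$ be the pullbacks of the two hyperplane classes. The blow-up of $\mathbb P^5$ at $P$ is a $\mathbb P^1$-bundle over $\mathbb P^4$ with fibre coordinates $(x_0:t)$, where $t$ defines the exceptional divisor, and
$$\tilde Y=\{x_0q+tf=0\}.$$
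Thus $\pi$ is the blow-up of $S$. Its exceptional divisor $i:D\hookrightarrow\tilde Y$ has equation $\delta=q/t=-f/x_0$ and is a $\mathbb P^1$-bundle $p:D\to S$. The fibre over $s$ maps onto the corresponding line $L_s\subset Y$.

The exceptional divisor $\{t=0\}$ of $\sigma$ is identified with the quadric $Q=\{q=0\}\subset \mathbb P^4$. The variety $\tilde Y$ is integral and Gorenstein, and
$$H=h+Q,\quad D=2h-Q,\quad K_{\tilde Y}=-3H+2Q,\quad \mathcal O_Q(H)=\mathcal O_Q,\quad \mathcal O_Q(Q)=\mathcal O_Q(-1).\tag{2.1}$$

The following dictionary is classical (cf. [Wa]). We include a proof because we need both implications.

**Lemma 2.1.** *$Y$ has only ADE singularities if and only if $S$ has at most ADE singularities. In that case the singular points of $Y\setminus P$ correspond bijectively to those of $S\setminus\mathrm{Sing}\,Q$, with the same types. The points of $S\cap \mathrm{Sing}\,Q$ are as follows, where $D_3=A_3$.*

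| type of $P$ | rank of $q$ | $S$ along $\mathrm{Sing}\,Q$ |
|---|---|---|
| $A_1$ | 5 | empty |
| $A_2$ | 4 | empty |
| $A_n$, $n\ge3$ | 4 | $A_{n-2}$ |
| $D_4$ | 3 | $3A_1$ |
| $D_n$, $n\ge5$ | 3 | $A_1+D_{n-2}$ |
| $E_6,\ E_7,\ E_8$ | 3 | $A_5,\ D_6,\ E_7$ |

*Proof.* Either condition implies $\operatorname{rank}q\ge3$. Indeed, ADE points have corank at most $2$, and a normal $S$ is integral and lies in no hyperplane. Either condition also excludes points $s\in S$ with $dq=df=0$. At such a point $S$ has embedding dimension $4$, and $Y$ is singular along $L_s$. So we assume both properties.

Call $\{w_1w_2+g=0\}$ the suspension of the germ $\{g=0\}$. Suspension preserves and reflects being ADE of a given type. We work in an affine chart of $\mathbb P^4$.

Singular points of $Y\setminus P$ lie over points $s\in S$ and satisfy $x_0\,dq+df=0$, so $dq(s)\neq0$. At a point with $dq(s)\ne0$, take $z_1=q$ as a local coordinate and write $f=z_1a+g(z_2,z_3,z_4)$. Then $F=z_1(x_0+a)+g$. So $Y\setminus P$ has a singular point over $s$ exactly when $S$ is singular at $s$. That point is unique and is the suspension of $(S,s)$.

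Near $Q$, the equation of $\tilde Y$ is $q+tf=0$. Its singular points on $Q$ are the points $s\in S\cap\mathrm{Sing}\,Q$. The same computation, with $q$ and $f$ exchanged, shows that $(\tilde Y,s)$ is the suspension of $(S,s)$.

By the splitting lemma, $(Y,P)$ is the suspension of a surface double point $(\Sigma,0)$. The standard blow-up charts show that the singularities of $\tilde Y$ on $Q$ are the suspensions of those of $\mathrm{Bl}_0\Sigma$ on its exceptional curve. If $\Sigma$ is ADE, blowing up the normal forms gives the table. Conversely, suppose $\mathrm{Bl}_0\Sigma$ has at most ADE singularities along that curve. Then $\Sigma$ has an isolated singularity, and $\mathrm{Bl}_0\Sigma\to\Sigma$ is crepant by adjunction. So $\Sigma$ is canonical, hence ADE. ∎

## 3. The localization $D^b(S)\to\mathcal A_Y$

Assume in addition that $\operatorname{rank}q\ge3$. The surface $S$ may be singular.

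The *spinor sheaves* on $Q$ are the following cokernels $M$ of linear matrices $\mu:\mathcal O_{\mathbb P^4}(-1)^r\to\mathcal O_{\mathbb P^4}^r$.

* In rank $5$: the dual spinor bundle, of rank $2$, with $r=4$.
* For $q=x_1x_2-x_3x_4$: the sheaves $M_1,M_2$ given by $\left(\begin{smallmatrix}x_1&x_3\\x_4&x_2\end{smallmatrix}\right)$ and its transpose.
* For $q=x_1x_2-x_3^2$: the sheaf given by $\left(\begin{smallmatrix}x_1&x_3\\x_3&x_2\end{smallmatrix}\right)$.

They are Cohen–Macaulay of dimension $3$. Each $\mu$ is part of a linear matrix factorization of $q$, which gives an exact sequence
$$0\to M(-3)\to\mathcal O_Q(-2)^r\to\mathcal O_Q(-1)^r\to M(-1)\to0.\tag{3.1}$$

We use four known results.

**(F1)** Orlov's blow-up formula holds for regular embeddings [BS, §6]. So $i_*p^*$ is fully faithful and
$$D^b(\tilde Y)=\langle i_*p^*D^b(S)\otimes\mathcal O(D),\ \pi^*D^b(\mathbb P^4)\rangle.$$

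**(F2)** We have $D^b(Q)=\langle\mathcal M,\mathcal O,\mathcal O(1),\mathcal O(2)\rangle$, where $\mathcal M$ is generated by the sheaves $M(-1)$. This is [K1, Theorem 4.2] over a point. There $\mathcal M$ is the derived category of the even Clifford algebra. Its simple modules come from the nondegenerate part of $q$ and give the sheaves $M(-1)$; see also [Ad].

**(F3)** ([Ef, Theorem 8.22], as stated in [C+, §2].) Let $g:V'\to V$ be proper and an isomorphism outside a closed subscheme $Z$ with preimage $E$. Suppose that $g_*\mathcal I_E^m=\mathcal I_Z^m$ for all $m\ge0$, and that $D^b(E)\to D^b(Z)$ is a localization. Then $g_*:D^b(V')\to D^b(V)$ is a localization up to direct summands. Its kernel is generated by the pushforward of $\ker(D^b(E)\to D^b(Z))$.

**(F4)** If $g$ is a projective birational morphism with fibres of dimension at most $1$ and $g_*\mathcal O=\mathcal O$, then $g_*$ is a localization of bounded derived categories [BKS, Theorem 2.14]. For the minimal resolution of an ADE surface, the kernel is generated by the sheaves $\mathcal O_C(-1)$ on the exceptional curves [K3, Lemma 2.3].

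We also use Serre duality on a projective Gorenstein variety. An exceptional collection of perfect objects generates an admissible subcategory $\mathcal B$, and $\mathcal B^\perp={}^\perp(\mathcal B\otimes\omega)$.

Put
$$\Xi(E)=i_*p^*E\otimes\mathcal O(2H),\qquad \lambda_*=\mathrm{pr}\circ\sigma_*\circ\Xi:D^b(S)\to\mathcal A_Y.$$

**Proposition 3.1.** *The functor $\lambda_*$ is a localization whose kernel is generated by the sheaves $M|_S$. The functor*
$$\lambda^*:\mathcal A_Y^{\rm perf}\to \mathrm{Perf}(S),\qquad \lambda^*G=p_*i^*\sigma^*(G(-1))\otimes\mathcal O_S(1)[-1],$$
*is both left and right adjoint to $\lambda_*$, and $\mathrm{id}\to\lambda_*\lambda^*$ is an isomorphism.*

*Proof.* **Step 1: $\sigma_*$ is a localization.** Let $I$ be the ideal of $P$ in $\mathbb P^5$. Push forward the resolution of $\mathcal O_{\tilde Y}(-mQ)$ by two line bundles on $\mathrm{Bl}_P\mathbb P^5$. For $m\geq0$ this gives
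$$\sigma_*\mathcal O(-mQ)=I^m/F\cdot I^{\max(m-2,0)}=I^m\mathcal O_Y,$$
because $F$ has multiplicity exactly $2$ at $P$.

Let $X$ be smooth and projective. Pushforward along $X\times Q\to X$ has a fully faithful left adjoint, so it is a localization. Hence (F3) applies to $1\times\sigma$. Every subvariety of $X\times Y$ is the birational image of one in $X\times\tilde Y$, so $(1\times\sigma)_*$ is surjective on Grothendieck groups. By Thomason's theorem on dense subcategories [Th], it is a localization, with no need to add summands.

Now take $X$ to be a point. By (F2) and Serre duality, $D^b(Q)=\langle\mathcal O_Q(-2),\mathcal O_Q(-1),\mathcal M,\mathcal O_Q\rangle$. So $\ker\sigma_*$ is generated by $\mathcal O_Q(-2)$, $\mathcal O_Q(-1)$ and the sheaves $M(-1)$.

**Step 2: two decompositions.** Twisting (F1) by $3H$ gives
$$D^b(\tilde Y)=\langle\Xi D^b(S),\mathcal O(3H-2h),\dots,\mathcal O(3H+2h)\rangle.$$
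Move the last three objects to the front by Serre duality. By (2.1),
$$D^b(\tilde Y)=\langle\mathcal O(2Q),\mathcal O(H+Q),\mathcal O(2H),\ \Xi D^b(S),\ \mathcal O(H+2Q),\mathcal O(2H+Q)\rangle.\tag{3.2}$$
Let $\mathcal E$ be generated by these five line bundles. The sequences
$$0\to\mathcal O(mH+(j-1)Q)\to\mathcal O(mH+jQ)\to\mathcal O_Q(-j)\to0$$
show that $\mathcal E$ is also generated by the perfect objects
$$\mathcal O_Q(-2),\ \mathcal O_Q(-1),\ \mathcal O,\ \mathcal O(H),\ \mathcal O(2H).$$
These form an exceptional collection. This follows from the same sequences, from $\sigma_*\mathcal O=\mathcal O$, from $H^\bullet(\mathcal O_Q)=\mathbb C$, and from the acyclicity of $\mathcal O_Q(-1)$ and $\mathcal O_Q(-2)$. Define $\tilde{\mathcal A}$ by
$$D^b(\tilde Y)=\langle\mathcal O_Q(-2),\mathcal O_Q(-1),\tilde{\mathcal A},\mathcal O,\mathcal O(H),\mathcal O(2H)\rangle.\tag{3.3}$$
Mutation through objects of $\mathcal E$ is the identity modulo $\mathcal E$. So (3.2) and (3.3) give equivalences
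$$D^b(S)\xrightarrow{\ \Xi\ }D^b(\tilde Y)/\mathcal E\longleftarrow\tilde{\mathcal A}.\tag{3.4}$$
The localization $\mathrm{pr}\circ\sigma_*$ kills $\mathcal E$. Hence $\lambda_*$ is a localization. Under (3.4) it becomes $\sigma_*:\tilde{\mathcal A}\to\mathcal A_Y$.

**Step 3: adjoints.** For $G\in\mathcal A_Y^{\rm perf}$, adjunction shows that $\sigma^*G\in\tilde{\mathcal A}$, and $\sigma_*\sigma^*G=G$. So $\sigma^*$ is a left adjoint with invertible unit.

We have $\sigma^!G=\sigma^*G(2Q)$. The restriction of $\sigma^*G$ to $Q$ is a sum of shifts of $\mathcal O_Q$. Hence the cone of $\sigma^*G\to\sigma^!G$ lies in $\langle\mathcal O_Q(-2),\mathcal O_Q(-1)\rangle$, which receives no morphisms from $\tilde{\mathcal A}$. So $\sigma^*$ is also right adjoint to $\sigma_*|_{\tilde{\mathcal A}}$.

To obtain the formula, compute the right adjoint of $\lambda_*$ directly. It is $G\mapsto p_*(\sigma i)^!(G(-2))$, and $(\sigma i)^!G=i^*\sigma^*G(H+h)[-1]$ by (2.1).

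**Step 4: the kernel.** By Step 1, the kernel in $D^b(\tilde Y)/\mathcal E$ is generated by the sheaves $M(-1)$. By (3.1), it is equally generated by the sheaves $M(-3)$.

Let $N$ be the cokernel of the injective map
$$\pi^*\mu:\mathcal O(H+Q)^r=\mathcal O(2H-h)^r\to\mathcal O(2H)^r.$$
Then $N\in\mathcal E$, and $N$ is killed by $q=t\delta$. We have $N/tN=M$ and $N/\delta N=\Xi(M|_S)$. Multiplication by $\delta$ factors through $(N/tN)(-D)=M(-3)$. The resulting map $M(-3)\to N$ is injective away from $D$, hence injective, since $M$ is torsion free on $Q$. Thus
$$0\to M(-3)\to N\to\Xi(M|_S)\to0$$
is exact, and $\Xi(M|_S)\cong M(-3)[1]$ modulo $\mathcal E$. ∎

## 4. Proof of Theorem A

By Lemma 2.1, $S$ has at most ADE singularities. Since $\omega_S\cong\mathcal O_S$ and $H^1(\mathcal O_S)=0$, its minimal resolution $\nu:\tilde S\to S$ is a K3 surface. Put
$$\rho_*=\lambda_*\nu_*,\qquad\rho^*=\nu^*\lambda^*.$$
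On perfect complexes $\nu^*=\nu^!$ and $\nu_*\nu^*=\mathrm{id}$. So Proposition 3.1 shows that this is a crepant categorical resolution. By flat base change, $\rho^*$ is Fourier–Mukai, with kernel the pushforward of a shifted line bundle on $\tilde S\times_SD$.

By (F4), $\rho_*$ is a localization. Its kernel is generated by the sheaves $\mathcal O_C(-1)$ on the exceptional curves of $\nu$, together with any lifts $L$ of the sheaves $M|_S$.

**The lifts.** We also write $h$ for the hyperplane class on $\tilde S$, so $h^2=6$.

In rank $5$, take $L=\nu^*(M|_S)$. The bundle $M$ is exceptional and $S\subset Q$ is anticanonical, so $L$ is spherical. Its Mukai vector is $(2,h,2)$. It is trivial on each $C$, hence orthogonal to each $\mathcal O_C(-1)$.

In ranks $3$ and $4$, the sheaf $M|_S$ is Cohen–Macaulay of rank one, hence reflexive. It fails to be invertible exactly on $S\cap\mathrm{Sing}\,Q$, where $\mu$ vanishes. Let $L$ be its underived pullback modulo torsion. By [AV, Lemma 1.1], $L$ is a line bundle whose derived pushforward is $M|_S$.

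Write $L=\mathcal O(e)$. It is generated by two sections, so it is pulled back from $\mathcal O(1)$ by a morphism $\varphi:\tilde S\to\mathbb P^1$. On $S$ this pencil is cut out by a family of planes in $Q$, so its members are plane cubics. Hence
$$e^2=0,\qquad e\cdot h=3,\qquad e\cdot C\ge0,\qquad v(L)=(1,e,1).$$
If $e\cdot C=0$ for all curves $C$ over a point $s$, then $\varphi$ is constant on $\nu^{-1}(s)$, so $M|_S$ is invertible at $s$. The converse is clear. Thus for $s\in S$,
$$e\cdot C>0\text{ for some }C\text{ over }s\iff s\in\mathrm{Sing}\,Q.\tag{4.1}$$

Let $\{E_i\}$ consist of all the $\mathcal O_C(-1)$ and the one or two bundles $L$. They are all spherical.

**Extensions between distinct $E_i$ lie in degree $1$.** This is clear for two curves. For a line bundle and a curve,
$$\mathrm{Ext}^\bullet(L,\mathcal O_C(-1))=H^\bullet(\mathbb P^1,\mathcal O(-1-e\cdot C)),$$
and Serre duality gives the other direction.

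It remains to show that $\mathrm{Hom}(L_1,L_2)=\mathrm{Hom}(L_2,L_1)=0$ in rank $4$. Since $(e_1-e_2)\cdot h=0$, a nonzero map would be an isomorphism outside the exceptional curves. By reflexivity $M_1|_S\cong M_2|_S$. As $h^0(M_i|_S)=2$, the maps $\varphi_1$ and $\varphi_2$ would differ by an automorphism of $\mathbb P^1$. But $(\varphi_1,\varphi_2):\tilde S\to\mathbb P^1\times\mathbb P^1\subset\mathbb P^3$ is the projection from the vertex of $Q$. So $S$ would lie in a hyperplane, which is false.

Consequently, for $i\ne j$ the Mukai vectors $v_i=v(E_i)$ satisfy $(v_i,v_j)=\dim\mathrm{Ext}^1(E_i,E_j)\ge0$.

**The configuration is Dynkin.** The vectors $(0,C,0)$, $(1,e,1)$ and $(2,h,2)$ are orthogonal to both $(1,0,-1)$ and $(3,2h,3)$. The last two vectors are orthogonal to each other and have squares $2$ and $6$. The algebraic Mukai lattice has exactly two positive directions, so the $v_i$ lie in a negative definite lattice.

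The $v_i$ are linearly independent. Indeed, write a relation as $w=\sum_{I}a_iv_i=\sum_Jb_jv_j$, with $I,J$ disjoint and all coefficients positive. Then $w^2\ge0$, so $w=0$. Comparing ranks shows that only curves occur, and their classes are independent.

So the matrix $-(v_i,v_j)$ is positive definite, with diagonal entries $2$ and nonpositive entries elsewhere. Thus the $E_i$ form a $\Delta'$-configuration for some Dynkin diagram $\Delta'$.

**The diagram is $\Delta$.** By (4.1) and Lemma 2.1, the curves over $S\setminus\mathrm{Sing}\,Q$ form connected components of $\Delta'$ that match the singular points of $Y\setminus P$. Let $\Delta_P$ be the rest of $\Delta'$.

*Rank 5.* Here $\Delta_P=A_1$.

*Rank 4.* Here $P$ has type $A_n$ with $n\ge2$. Since $(\varphi_1,\varphi_2)$ is the projection from the vertex, $e_1+e_2=h-Z$. Here $Z$ is the fundamental cycle over the vertex, or $0$ if the vertex is not on $S$.

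If $n=2$, then $Z=0$ and $e_1\cdot e_2=3$. So $(v(L_1),v(L_2))=1$ and $\Delta_P=A_2$.

If $n\ge3$, then $Z=C_1+\dots+C_{n-2}$ is a chain with $Z^2=-2$. Hence $e_1\cdot e_2=2$ and $(v(L_1),v(L_2))=0$. Moreover
$$(e_1+e_2)\cdot C_j=\delta_{j,1}+\delta_{j,n-2}.$$
By (4.1) each $e_i$ meets the chain. So one is attached at each end, and $\Delta_P=A_n$.

*Rank 3.* By (4.1), $\Delta_P$ is connected. The projection from $\mathrm{Sing}\,Q$ is $\varphi$ followed by the embedding of a conic. So $h-2e$ is a combination of curves over $\mathrm{Sing}\,Q$. The component of $v(L)$ orthogonal to these curves is therefore $(1,h/2,1)$, of square $-1/2$.

Thus adding $v(L)$ to the lattice spanned by these curves raises its rank by one and halves the absolute value of its discriminant. By the table in Lemma 2.1, the rank and discriminant of $\Delta_P$ are
$$(n,4),\quad(6,3),\quad(7,2),\quad(8,1)$$
for $P$ of type $D_n,E_6,E_7,E_8$ respectively. These pairs characterize the corresponding connected Dynkin diagrams. ∎

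**Remark 4.1.** The only morphisms of degree $\le0$ among the $E_i$ are scalars. So their extension closure is the heart of a bounded t-structure on their triangulated hull [AN]. That hull is therefore closed under summands [LC], and it equals $\ker\rho_*$. In particular, the kernel of $K_0(\tilde S)\to K_0(\mathcal A_Y)$ is generated by the finitely many classes $[E_i]$.

## 5. Proof of Theorem B

Fix a Fourier–Mukai embedding $\Phi$ of $\mathcal A_Y^{\rm perf}$ into a 2-CY category $\mathcal C\subset D^b(X)$.

Let $B$ be a scheme of finite type, and let $\mathcal F\in\mathrm{Perf}(X\times B)$ have all its fibres in $\mathcal C$. Base change of the Serre functor ([K2], [Pe, §4]) gives
$$\mathcal R^\vee\cong\mathcal R[2],\qquad\text{where }\mathcal R=p_{B*}R\mathcal Hom(\mathcal F,\mathcal F).\tag{5.1}$$

Call $E\in\mathcal A_Y^{\rm perf}$ *simple* if $\mathrm{Hom}(E,E)=\mathbb C$ and $\mathrm{Ext}^{<0}(E,E)=0$. By Serre duality in $\mathcal C$, we then have $\mathrm{Ext}^2(E,E)=\mathbb C$ and $\mathrm{Ext}^{>2}(E,E)=0$, and the Yoneda pairing on $\mathrm{Ext}^1(E,E)$ is nondegenerate.

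### 5.1. The Yoneda form has no poles

**Lemma 5.1.** *Let $\bar B$ be a smooth projective variety and $B\subset\bar B$ a dense open subset. Let $\mathcal P\in\mathrm{Perf}(Y\times B)$ be a family of simple objects of $\mathcal A^{\rm perf}_Y$, with Kodaira–Spencer maps $\kappa_b$. Then there is $\beta\in H^0(\bar B,\Omega^1\otimes\Omega^1)$ such that, for each $b\in B$,*
$$\beta_b(u,w)=\kappa_b(u)\circ\kappa_b(w)$$
*under some identification $\mathrm{Ext}^2(\mathcal P_b,\mathcal P_b)\cong\mathbb C$.*

*Proof.* Applying $\Phi$ relatively over $B$ gives an object of $D^b(X\times B)$ with fibres $\Phi(\mathcal P_b)$. Extend it to $X\times\bar B$ and project to the base change of $\mathcal C$ over $\bar B$. The projection changes nothing over $B$. Call the result $\mathcal F$, and form $\mathcal R$ as in (5.1).

The component of the Atiyah class along $\bar B$ gives $\kappa:T_{\bar B}\to\mathcal H^1(\mathcal R)$. Dualizing the identity section $\mathcal O\to\mathcal R$ and using (5.1) gives $\tau:\mathcal H^2(\mathcal R)\to\mathcal O_{\bar B}$. Put $\beta(u,w)=\tau(\kappa(u)\circ\kappa(w))$.

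Over $B$, the fibres of $\mathcal R$ have cohomology of dimensions $1,m,1$, and $m$ is constant because the Euler characteristic is. So the sheaves $\mathcal H^j(\mathcal R)|_B$ are locally free and commute with base change. The identity section vanishes nowhere on $B$, so $\tau|_B$ is an isomorphism. Finally, $\Phi$ preserves Kodaira–Spencer classes and compositions. ∎

**Lemma 5.2.** *Let $G=\mathcal O_y$ for a point $y$ of the smooth locus $Y_{\rm sm}$, or let $G=\mathcal O_\ell(1)$ for a line $\ell\subset Y_{\rm sm}$. Then $E=\mathrm{pr}(G)$ is simple, and $\mathrm{Ext}^1(G,G)\to\mathrm{Ext}^1(E,E)$ is injective. For a line this map is bijective.*

*Proof.* The object $E$ is obtained by left mutations through $\mathcal O(2)$, $\mathcal O(1)$ and $\mathcal O$. So it is perfect, and there is a triangle $R\to G\to E$. Here $R$ is an iterated extension of objects $\mathcal O(m)[j]$ with $j\le2$. For a line the first mutation is trivial, so $j\le1$.

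Ext groups from $G$ to a line bundle vanish below degree $4$ for a point, and below degree $3$ for a line. In both cases $\mathrm{Ext}^{k}(G,R)=0$ for $k\le1$. Therefore
$$\mathrm{Ext}^k(G,G)\to\mathrm{Ext}^k(G,E)=\mathrm{Ext}^k(E,E)$$
is bijective for $k\le0$ and injective for $k=1$.

The normal bundle $N$ of $\ell$ in $Y$ has rank $3$ and degree $1$, and it embeds in $\mathcal O(1)^4$. So $H^1(N)=0$, and $\mathrm{Ext}^1(G,G)=H^0(N)$ has dimension $4$. Also
$$\chi(G,G)=\sum(-1)^k\chi(\Lambda^kN)=1-4+5-2=0.$$
For a line, $R$ is the complex $\mathcal O^4\to\mathcal O(1)$ in degrees $-1,0$, given by the equations of $\ell$. Serre duality gives $\chi(G,\mathcal O(m))=-1-m$, so $\chi(G,R)=2$. Hence $\chi(E,E)=-2$ and $\dim\mathrm{Ext}^1(E,E)=4$. ∎

### 5.2. Excluding very degenerate cubics

**Lemma 5.3.** *The stabilizer of $Y$ in $\mathrm{PGL}_6$ is finite.*

*Proof.* Otherwise it contains a subgroup $\Gamma$ isomorphic to $\mathbb G_a$ or $\mathbb G_m$. Since $Y$ is connected and spans $\mathbb P^5$, this group acts nontrivially on $Y$. Choose $y\in Y_{\rm sm}$ at which its vector field $\partial$ is nonzero, and put $E=\mathrm{pr}(\mathcal O_y)$.

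We first check that $E$ is unobstructed. Let $E_n$ be a deformation over $R_n=\mathbb C[\epsilon]/\epsilon^{n+1}$. By Nakayama's lemma, $\mathrm{RHom}(E_n,E_n)\cong\mathrm{RHom}(\Phi E_n,\Phi E_n)$. This complex has a minimal free model $R_n\to R_n^m\to R_n$. The first differential vanishes because the identity is a cocycle. The second then vanishes by (5.1). So $\mathrm{Ext}^1(E_n,E_n)\to\mathrm{Ext}^1(E_{n-1},E_{n-1})$ is surjective, and the $T^1$-lifting theorem [FM] shows that $E$ is unobstructed.

The stack of complexes on $Y$ without negative self-extensions is algebraic and locally of finite type [Lie, Theorem 4.2.1]. Taking a chart and shrinking it, we get a smooth affine variety $B$ and a family $\mathcal P$ of simple objects of $\mathcal A_Y^{\rm perf}$, with $\mathcal P_b=E$ and $\kappa_b$ surjective at some point $b$.

Apply Lemma 5.1 to the family of translates $g^*\mathcal P_{b'}$ over $B\times\Gamma\subset\bar B\times\mathbb P^1$. The bundle $\Omega^1_{\bar B}\boxtimes\Omega^1_{\mathbb P^1}$ has no nonzero sections. So at $(b,1)$ the class $\kappa(\partial)$ is orthogonal to $\kappa(T_bB)=\mathrm{Ext}^1(E,E)$, and hence is zero.

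But over $\{b\}\times\Gamma$ the family is the projection of the family $\mathcal O_{g^{-1}y}$. So $\kappa(\partial)\neq0$ by Lemma 5.2, a contradiction. ∎

**Lemma 5.4.** *A singular cubic fourfold with finite stabilizer is irreducible, is not a cone, and contains a line in its smooth locus.*

*Proof.* Cones have infinite stabilizer. So do reducible cubics, since a pair consisting of a linear form and a quadratic form depends on $27<\dim \mathrm{GL}_6$ parameters. Hence the lines through any singular point form a surface. The scheme of all lines is nonempty and has dimension at least $4$. This proves the lemma if $\dim\mathrm{Sing}\,Y\le1$.

Now let $Z\subset\mathrm{Sing}\,Y$ be an irreducible surface. Its secant variety lies in $Y$.

Suppose the span of $Z$ has dimension at least $4$. Then the secant variety has dimension at least $4$, so it equals $Y$, and $Z$ spans $\mathbb P^5$. By Severi's theorem [Da], $Z$ is a cone or the Veronese surface. Then $Y$ is a cone or is invariant under $\mathrm{PGL}_3$, a contradiction.

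Suppose $Z$ spans $\{x_4=x_5=0\}$. This $\mathbb P^3$ lies in $Y$, so $F=x_4q_1+x_5q_2$, and both $q_i$ vanish on $Z$. Their restrictions to $\mathbb P^3$ are thus linearly dependent. After changing coordinates, $F=x_4q'+x_5^2b$ with $b$ linear. A general tuple of one quadratic form and three linear forms has stabilizer $\mathrm O(3)$ in $\mathrm{GL}_6$. By semicontinuity, every such tuple has infinite stabilizer. This is again a contradiction.

So $Z$ is a plane, and
$$F=x_0q_0+x_1q_1+x_2q_2+c,\qquad q_i,c\in\mathbb C[x_3,x_4,x_5].$$
A nonzero linear syzygy $a_0q_0+a_1q_1=0$ would give a $\mathbb G_a$-action $x_i\mapsto x_i+\epsilon a_i$ for $i=0,1$. So $q_0,q_1$ are coprime. Choose a line in $\mathbb P^2$ missing their common zeros. On it, $c=-a_0q_0-a_1q_1$ for some linear forms $a_i$. Its lift $x_0=a_0$, $x_1=a_1$, $x_2=0$ is a line in $Y$ on which $\partial F/\partial x_0$ and $\partial F/\partial x_1$ have no common zero. ∎

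### 5.3. End of the proof

Fix a singular point $P$. By Lemmas 5.3 and 5.4, the forms $q,f$ are nonzero and coprime, and the scheme of lines in $Y_{\rm sm}$ is nonempty. Let $U$ be a connected component of it. By the proof of Lemma 5.2, $U$ is a smooth fourfold. Let $\bar U$ be a smooth projective compactification.

Apply Lemma 5.1 to the family $\mathrm{pr}(\mathcal O_\ell(1))$. By Lemma 5.2, $\beta$ is nondegenerate on $U$. So $\det\beta$ is a nonzero section of $\omega_{\bar U}^{\otimes2}$. Therefore $U$ is not uniruled, and a very general $\ell\in U$ lies on no rational curve in $\bar U$.

*Some component of $S$ is not uniruled.* A line $\ell\in U$ projects from $P$ isomorphically onto a line $\bar\ell\subset\mathbb P^4$. It is the graph $x_0=a$ of a linear form with $aq+f=0$ on $\bar\ell$. If $q|_{\bar\ell}=0$, varying $a$ gives a rational curve through $\ell$. So for general $\ell$, the scheme $\xi=\bar\ell\cap Q$ has length two, and it lies in $S$.

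Conversely, let $\xi\in\mathrm{Hilb}^2(S)$ span a line not contained in $Q$. Then $q$ divides $f$ on that line, which gives a line in $Y$. These constructions identify a dense open subset of $U$ with an open subset of $\mathrm{Hilb}^2(S)_{\rm red}$.

A nonreduced $\xi$ supported at $s$ moves in the positive-dimensional projective space $\mathbb P(T_sS)$. So the general $\xi$ arising from $U$ is reduced. Thus $U$ is birational to $S_1\times S_2$ or to $\mathrm{Sym}^2S_1$, for irreducible components $S_i$ of $S_{\rm red}$. In either case $S_1$ is not uniruled.

*This forces $S$ to be ADE.* Let $\hat S$ be the minimal resolution of the normalization of $S_1$. Some positive multiple of $K_{\hat S}$ is effective. Let $C$ be a general hyperplane section of $S_1$, of degree $d\le6$ and geometric genus $g$. Adjunction on $\hat S$ gives
$$2g-2=d+K_{\hat S}\cdot h\ge d.$$
The integral curve $C\subset\mathbb P^3$ lies on a complete intersection curve of type $(2,3)$. If $C$ is planar, then $d\le3$ and $g\le1$. If it is nonplanar and $d\le5$, then $g\le d-3$ by Castelnuovo's bound. Both cases contradict the inequality.

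So $d=6$. Then $S$ is irreducible and generically reduced, hence integral, being Cohen–Macaulay. Also $g\ge4=p_a(C)$, so $C$ is smooth and $S$ is normal. Since $\omega_S$ is trivial and the resolution is minimal, $-K_{\hat S}$ is represented by an effective exceptional divisor. A positive multiple of $K_{\hat S}$ is effective too, so this divisor is zero. Thus $S$ has at most ADE singularities, and Lemma 2.1 completes the proof. ∎

## 6. Proof of Theorem C

**Lemma 6.1.** *Let $X$ be smooth and projective, and let $\Psi:D^b(X)\to\mathcal A_Y$ be given by a kernel in $D^b(X\times Y)$. Then $\Psi\cong\rho_*\Theta$ for a Fourier–Mukai functor $\Theta:D^b(X)\to D^b(\tilde S)$.*

*Proof.* By Step 1 of Proposition 3.1, the kernel lifts to $K_1\in D^b(X\times\tilde Y)$. Decomposition (3.2) has an analogue on $X\times\tilde Y$, obtained from the blow-up formula and Serre duality relative to $X$. Each line bundle $L$ is replaced by $D^b(X)\boxtimes L$, and $D^b(S)$ by $D^b(X\times S)$.

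Let $K_2\in D^b(X\times S)$ be the corresponding component of $K_1$. The other components give functors with values in $\mathcal E$, which is killed by $\mathrm{pr}\circ\sigma_*$. So $\Psi$ is the functor with kernel $K_2$ followed by $\lambda_*$. Finally, $K_2$ lifts to $X\times\tilde S$ by (F4). ∎

Let $\Phi:\mathrm{Perf}(Y)\to D^b(S')$ be the given embedding. Mutation through $\mathcal O(m)$ has kernel $\mathrm{Cone}(\mathcal O(-m)\boxtimes\mathcal O(m)\to\mathcal O_{\rm diag})$. So $\Phi\circ\mathrm{pr}$ again has a bounded coherent kernel, and we replace $\Phi$ by it.

By Grothendieck duality on the Gorenstein variety $Y\times S'$, the functor $\Phi$ has a right adjoint $\Psi:D^b(S')\to D^b(Y)$ with bounded coherent kernel. Since $\Phi$ kills $\mathcal O,\mathcal O(1),\mathcal O(2)$, the image of $\Psi$ lies in $\mathcal A_Y$. For $G\in\mathcal A_Y^{\rm perf}$, the cone of $G\to\Psi\Phi G$ receives no morphisms from $\mathcal A_Y^{\rm perf}$ or from shifts of these line bundles. Together these generate $\mathrm{Perf}(Y)$, so $G\cong\Psi\Phi G$.

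Write $\Psi\cong\rho_*\Theta$ by Lemma 6.1, and let $\Theta^L$ be the left adjoint of $\Theta$. Uniqueness of adjoints gives $\Phi G\cong\Theta^L\rho^*G$, so
$$\rho_*\Theta\Theta^L\rho^*G\cong G.$$
Put $N=\Theta\Theta^L-1$, acting on $K_0(\tilde S)$, and let $\Lambda$ be the kernel of $K_0(\tilde S)\to K_0(\mathcal A_Y)$. Then
$$N\big(\rho^*K_0(\mathcal A_Y^{\rm perf})\big)\subset\Lambda,\tag{6.1}$$
and $\Lambda$ is finitely generated by Remark 4.1.

For general $s_1,s_2\in S$, the plane spanned by $L_{s_1}$ and $L_{s_2}$ cuts $Y$ in a curve $C=L_{s_1}+L_{s_2}+\ell$ with $P\notin\ell$. The line $s_1s_2$ meets $S$ only at the smooth points $s_1,s_2$. So $\ell\subset Y_{\rm sm}$ by the proof of Lemma 2.1. For a point $y\in L_{s_1}\setminus P$, we have
$$[\mathcal O_{L_{s_1}}]+[\mathcal O_{L_{s_2}}]=[\mathcal O_C]-[\mathcal O_\ell(-2)]+[\mathcal O_y]\quad\text{in }K_0(D^b(Y)).$$
All three sheaves on the right are perfect on $Y$. Since $\rho_*\mathcal O_s=\mathrm{pr}(\mathcal O_{L_s}(2))$, it follows that
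$$[\mathcal O_{s_1}]+[\mathcal O_{s_2}]\in\rho^*K_0(\mathcal A_Y^{\rm perf})+\Lambda.$$
Fix a general $s_2$. By (6.1), $N[\mathcal O_s]$ takes only countably many values as $s$ ranges over a dense open subset of $\tilde S$.

Let $\gamma\in CH^2(\tilde S\times\tilde S)_{\mathbb Q}$ be the codimension two part of the Mukai vector of the kernel class defining $N$. Then $\gamma_*[s]$ takes countably many values on that open set. Each level set is a countable union of closed subvarieties, so $\gamma_*[s]$ is constant.

By Bloch–Srinivas [BlS], $\gamma$ is the sum of a cycle $\tilde S\times z$, with $z$ a zero-cycle, and a cycle supported over a curve in the first factor. Hence $N$ acts as zero on $H^{2,0}(\tilde S)$, and therefore on the transcendental lattice $T(\tilde S)$.

Fourier–Mukai functors between K3 surfaces induce integral Hodge morphisms of Mukai lattices, and adjoint functors induce adjoint maps. So $\Theta$ and $\Theta^L$ induce adjoint maps $\theta,\theta^L$ between the transcendental lattices, with $\theta\theta^L=1$. Thus $\theta^L:T(\tilde S)\to T(S')$ is an isometric embedding of Hodge structures onto a direct summand. Since $T(S')_{\mathbb Q}$ is irreducible, it is an isomorphism. The derived Torelli theorem of Mukai and Orlov [Or] gives $D^b(S')\simeq D^b(\tilde S)$. ∎
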